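# A short proof of the Pitts–Rubinstein conjecture on minimal Heegaard surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strongly irreducible Heegaard surface is isotopic either to a minimal surface of index at most one, or to the stable double cover of a one-sided minimal surface with a vertical handle attached. The existing proofs rest on an interpolation theorem for surfaces close to a multiple of a stable minimal surface. We give a short proof without interpolation. We remove the stable surfaces by changing the metric, and a first variation estimate shows that the min-max surface does not see the change.

## 1. Introduction

A Heegaard surface is *strongly irreducible* if every compressing disc on one side meets every compressing disc on the other. In an oriented 3-manifold, a one-sided (equivalently, non-orientable) surface $K$ has a closed tubular neighbourhood $U(K)$ which is a twisted interval bundle. Attaching a *vertical handle* to $\partial U(K)$ means tubing it along one fibre.

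**Theorem.** *Let $(M,g)$ be a closed connected oriented Riemannian 3-manifold. Let $H$ be a strongly irreducible Heegaard surface, assumed to be a sphere if $M=S^3$. Then $H$ is isotopic either*

*(i) to a minimal surface of index at most one, or*

*(ii) to $\partial U(K)$ with a vertical handle attached, where $K$ is a one-sided minimal surface with stable double cover.*

**Previous work.** The statement, without the stability in (ii), was conjectured by Pitts and Rubinstein [Ru]. In the form above it is the main theorem of Song [So1]. Related results are due to Ketover and Liokumovich [KL], and a detailed proof is given by Ketover, Liokumovich and Song [KLS]. That paper also proves a supplement for bumpy metrics, which is not part of the statement in [So1] and is not treated here.

These proofs run min-max in a "core" $N\subset M$ with stable minimal boundary. The difficulty is that min-max might return $\partial N$ with multiplicity. This is excluded by an interpolation theorem, which removes sheets from a surface weakly close to a multiple of $\partial N$ by an isotopy that almost does not increase area. Interpolation and its application occupy Sections 3–6 of [KLS].

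**What is new.** Our contribution is the proof. We replace a thin collar of $\partial N$ by a long neck followed by a small cap, foliated by strictly mean convex surfaces. Then $\partial N$ is no longer minimal, so min-max cannot return it. A first variation estimate (Lemma 3) shows that minimal surfaces of bounded area do not enter the neck at all. A single smooth modified metric therefore produces a minimal surface for $g$. The same lemma and the intermediate value theorem give the efficient sweepout needed for the stability in (ii).

We need no interpolation, constrained minimization, Almgren–Pitts theory or multiplicity one theorem. We also do not need Scharlemann's no-nesting lemma or an approximation of the core by cores of bumpy metrics.

**Borrowed ideas.** The core comes from [Ru, So1]. Stretching a contracting collar is Song's idea of cylindrical ends [So2]. Wang and Zhou [WZ] used it in the Simon–Smith setting to find minimal spheres in a ball, and Lemma 3 is a compact form of it. Sweeping out the complement of an unstable surface by a second min-max follows [MN1]. The last step is the catenoid estimate of [KMN], and we reprove the case we need.

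## 2. Conventions and quoted results

Surfaces are closed and embedded unless stated otherwise, and $|\cdot|$ denotes area. A *domain* is a compact connected smooth 3-dimensional submanifold of $M$. Its boundary is *mean convex* if the mean curvature vector points inward or vanishes, and *strictly* so if it never vanishes. For a connected surface $\Sigma$ put

$$\tilde\Sigma=\Sigma,\quad \|\Sigma\|=|\Sigma|\quad\text{if $\Sigma$ is two-sided},\qquad \tilde\Sigma=\partial U(\Sigma),\quad \|\Sigma\|=2|\Sigma|\quad\text{if it is one-sided}.$$

A *surgery* on a two-sided surface $F$ uses a disc $D$ with $D\cap F=\partial D$, where $\partial D$ may be inessential. It replaces an annulus around $\partial D$ by two copies of $D$. A *descendant* of $F$ in a domain $Q$ is a component of a surface obtained from $F$ by isotopies in $Q$, surgeries in $Q$, and discarding components.

A *compression body* is obtained from $F\times[0,1]$, with $F$ connected and orientable, by attaching 2-handles to $F\times\{0\}$ and capping all spheres on that side. We write $\partial_+=F\times\{1\}$. It is *nontrivial* if it is not a product. Compression bodies are irreducible and contain no one-sided surfaces. Cutting one along a disc gives compression bodies. Gluing one by its $\partial_+$ to a component of $\partial\setminus\partial_+$ of another gives a compression body.

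Suppose a connected surface $F$ splits a domain $Q$ into $V$ and $W$, each a compression body with $\partial_+=F$ or a collar of a boundary component. A *sweepout* is a smooth family of splittings $(F_s,V_s,W_s)$, $0<s<1$, isotopic to this one and satisfying two conditions:

- As $s\to0$, $\operatorname{vol}V_s\to0$ and $F_s\to V\cap\partial Q$ as varifolds.
- As $s\to1$, the same holds for $W$, with smooth convergence if $W$ is a collar.

The *width* $\omega(Q,F,g')$ for a metric $g'$ is the infimum of $\sup_s|F_s|$ over all sweepouts.

**Theorem A (min-max).** *Suppose that $\partial Q$ is empty or strictly mean convex for $g'$, and that $\omega=\omega(Q,F,g')>\max(|V\cap\partial Q|,|W\cap\partial Q|)$. Then there are connected minimal surfaces $\Sigma_1,\dots,\Sigma_k\subset\operatorname{int}Q$ of index at most one, with repetitions allowed, such that each $\tilde\Sigma_j$ is a descendant of $F$ in $Q$ and*

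$$\sum\|\Sigma_j\|=\omega,\qquad \sum\operatorname{genus}\tilde\Sigma_j\le\operatorname{genus}F.$$

This is the Simon–Smith theorem [CD], with the barrier argument of [MN1, Theorem 2.1], the topological conclusion of [Ke, Theorem 1.2 and Remarks 1.3–1.4], and the index bound of [MN2, §1.3] (see also [Fr]). These arguments leave the ends of a sweepout unchanged. The same combination is the starting point of [So1].

The index bound is first proved for bumpy metrics, which are dense [Wh], so we recall why the topological conclusions pass to a limit of metrics. The widths converge, and $k$ stays bounded by monotonicity. By [Sh], along a subsequence each entry $\Sigma^i$ of the list converges to a connected minimal surface $\Sigma$ of index at most one. The convergence is smooth, possibly with multiplicity, away from finitely many points. Surger $\tilde\Sigma^i$ along small spheres around these points and discard what lies inside. The result is isotopic to $l$ parallel copies of $\tilde\Sigma$, where $\|\Sigma^i\|\to l\|\Sigma\|$. Replace that entry by $l$ copies of $\Sigma$.

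**Theorem B** ([MSY, Theorem 1, Remark 3.27 and §6]). *Let $F$ be a two-sided surface in a domain $Q$ with mean convex boundary. There are connected minimal surfaces $\Sigma_1,\dots,\Sigma_k\subset Q$, with $k\ge0$ and repetitions allowed, such that isotopies and surgeries turn $F$ into a disjoint union of copies of the $\tilde\Sigma_j$ and a surface of arbitrarily small area. Each $\Sigma_j$ is interior or a boundary component, and the two-sided ones are stable.*

**Theorem C** (Haken; Casson–Gordon [CG]). *If a compact orientable 3-manifold has a strongly irreducible Heegaard surface that compresses on both sides, then it is irreducible and its boundary is incompressible.*

**Theorem D** ([He, Corollary 1.6]; [BO]). *For $K\ne\mathbb{RP}^2$, a strongly irreducible Heegaard surface of $U(K)$ is isotopic to a boundary-parallel surface with a vertical handle. A strongly irreducible Heegaard surface of $\mathbb{RP}^3$ is isotopic to $\partial U(\mathbb{RP}^2)$ with a vertical handle.*

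We also use Schoen's curvature bound for two-sided stable minimal surfaces [Sc] and the Solomon–White maximum principle [SW]. The latter says that if the support of a stationary varifold lies on one side of a connected minimal surface and touches it, then it contains it.

If $M=S^3$, Theorem A gives a minimal sphere of index at most one, which is isotopic to $H$ by Alexander's theorem. **From now on we assume that $M\neq S^3$ and that neither (i) nor (ii) holds**, and we seek a contradiction. Let $m\ge1$ be the genus of $H$.

## 3. Pieces

A *piece* is a domain $P$ with a Heegaard surface $H_P$ that is isotopic to $H$ in $M$ and compresses on both sides in $P$. For example, $M$ is a piece. The boundary of a piece contains no spheres, and $H_P$ is strongly irreducible in $P$.

**Lemma 1.** *Let $P$ be a piece.*

*(a) $P$ is irreducible, has incompressible boundary, and is not a product $F\times[0,1]$. The components of $\overline{M\setminus P}$ are handlebodies.*

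*(b) Let $F$ be a descendant of $H_P$ in $P$ that is neither a sphere nor isotopic to $H_P$. Then $F$ cuts $P$ into a compression body $C$ with $\partial_+C=F$ and a piece whose Heegaard surface is isotopic to $H_P$ in $P$.*

*(c) Let $K\subset\operatorname{int}P$ be one-sided, with $\tilde K$ a descendant of $H_P$. Then $\overline{P\setminus U(K)}$ is a compression body with $\partial_+=\tilde K$, and $H_P$ is isotopic in $P$ to $\tilde K$ with a vertical handle. Hence, if $K$ is minimal, its double cover is unstable.*

*Proof.* (a) The first two claims are Theorem C. The complementary components arise by cutting the two handlebodies bounded by $H_P$ along discs, so they are handlebodies. If $P$ were a product, its union with one of them would be both a piece and a handlebody, contradicting incompressibility.

(b) Descendants of spheres are spheres. We show by induction that, after an isotopy of $H_P$, a descendant $F$ of positive genus is of one of two kinds. Either $F=H_P$, or $F$ cuts one side of $H_P$ into a compression body $C$ with $\partial_+C=F$ and a nontrivial compression body $V'$ with $\partial_+V'=H_P$. In the second case $\overline{P\setminus C}$ is a piece.

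In either case both sides of $F$ are irreducible. So a surgery along an inessential curve gives a sphere and a surface isotopic to $F$.

A disc with essential boundary lies in a compression body $C$ bounded by $F$. This is clear for the first kind, and for the second it follows from (a) applied to $\overline{P\setminus C}$. Cut $C$ along the disc, let $C'$ be a resulting component other than a ball, and push $\partial_+C'$ slightly inward. Then $\overline{C\setminus C'}$ is a nontrivial compression body. Adding it to $V'$, if present, shows that $\partial_+C'$ is of the second kind.

(c) If $\tilde K$ is a sphere, it bounds a ball, which must be $\overline{P\setminus U(K)}$. Then $P=M=\mathbb{RP}^3$. Otherwise, since $U(K)$ is not a compression body, it is the piece given by (b). In both cases Theorem D applies. The last assertion holds because (ii) fails. ∎

Note that all spheres and all boundary-parallel surfaces in $P$ are descendants of $H_P$.

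## 4. The core

A *punctured piece* $N$ is a piece $\hat N$ with the interiors of finitely many disjoint closed balls in $\operatorname{int}\hat N$ removed.

**Proposition 2.** *There is a punctured piece $N$ with minimal, possibly empty, boundary such that:*

*(a) No two-sided minimal surface in $\operatorname{int}N$ of index at most one is a descendant of $H_{\hat N}$ in $\hat N$.*

*(b) A collar of $\partial N$ in $N$ is foliated by surfaces $\{t=r\}$, $0\le r\le\delta$, with $\{t=0\}=\partial N$. For $r>0$, their mean curvature vectors are nonzero and point towards $\partial N$.*

*Proof.* Let $\mathcal S$ be the set of punctured pieces with stable minimal boundary. It contains $M$.

**Step 1: $\mathcal S$ has a minimal element $N$ under inclusion.**

First let $R$ be any domain with stable minimal boundary and volume less than a small constant $\mu=\mu(M,g)$. Let $F$ be a component of $\partial R$, with inward normal $\nu$. By Schoen's bound, at a fixed small scale $\partial R$ consists of disjoint nearly flat sheets, and sheets that come close are nearly parallel. Since $R$ contains no ball of definite radius, the inward normal geodesic from each $x\in F$ leaves $R$ after a short length $d(x)$, almost orthogonally.

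Thus $(x,s)\mapsto\exp_x(s\,d(x)\nu)$ is a local diffeomorphism $F\times[0,1]\to R$ taking boundary to boundary, and so is a covering. It is almost a local isometry on $F\times\{1\}$. Finite covers of handlebodies have connected boundary, so

$$R\text{ is not a handlebody, and }|\partial R|\le3|F|.\tag{1}$$

Choose $M=N_0\supset N_1\supset\cdots$ in $\mathcal S$ with

$$\operatorname{vol}N_{i+1}\le\inf\{\operatorname{vol}N':N'\in\mathcal S,\ N'\subset N_i\}+2^{-i}.$$

Fix $i$ such that $\operatorname{vol}(N_i\setminus N_j)<\mu$ for all $j>i$. By the maximum principle, components of $\partial N_i$ and $\partial N_j$ are equal or disjoint. So (1) applies to each component $R$ of $\overline{N_i\setminus N_j}$. Since $R$ is not a handlebody, it is not a component of $\overline{M\setminus N_j}$. It therefore has a boundary component in $\partial N_i$, and (1) gives $|\partial N_j|\le3|\partial N_i|$.

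A subsequence of $\partial N_j$ now converges smoothly, possibly with multiplicity, to a minimal surface whose components have stable two-sided covers. Suppose a component $\Sigma$ has multiplicity at least two, as it must if it is one-sided. Then for large $j$, $\partial N_j$ cuts off a thin interval bundle over $\Sigma$. This bundle is not a handlebody, so it equals $N_j$. A product bundle contradicts Lemma 1(a) or $M\ne S^3$, and a twisted bundle contradicts Lemma 1(c).

So the multiplicity is one, and $N=\bigcap N_j$ is isotopic to $N_j$ for large $j$ in the subsequence. Thus $N\in\mathcal S$, and $N$ is a minimal element by the choice of volumes.

**Step 2: there is no punctured piece $N'\subset N$ for which $F=\partial N'\setminus\partial N$ is a nonempty connected surface that is minimal or strictly mean convex.**

Suppose there is. By Step 1, $F$ is not a stable minimal surface. If it is unstable, push it into $N'$ using the first eigenfunction of its Jacobi operator. We may thus assume that $F$ is strictly mean convex.

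If $F$ has positive genus, call a surface in $N'$ *enclosing* if it is parallel to $F$ in $\hat N'$. If $F$ is a sphere, bounding a removed ball $Y$, call a surface in $N'$ *enclosing* if it bounds a ball $B\subset\hat N'$ containing $Y$.

A surgery in $N'$ on an enclosing surface always leaves an enclosing component. In positive genus this follows from Lemma 1(a), since the surgery curve is inessential. For a sphere, a disc inside $B$ cuts $B$ into two balls, one of which contains $Y$. A disc outside $B$ yields two spheres bounding a shell that contains $B$. Since $\hat N'$ is irreducible and $M\neq S^3$, one of them bounds a ball containing the shell.

No enclosing surface lies in a ball in $N'$, by incompressibility or because $M\ne S^3$. A surface of sufficiently small area, however, can be isotoped off the 1-skeleton of a fixed triangulation of $N'$. It can then be surgered off the 2-skeleton, into balls. Hence the areas of enclosing surfaces have a positive lower bound.

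Apply Theorem B in $N'$ to a parallel copy of $F$. We obtain a minimal surface $\Sigma$ such that a copy of $\tilde\Sigma$ is enclosing. If $\Sigma$ is one-sided, its double cover is unstable by Lemma 1(c). We can then remove a tubular neighbourhood of $\Sigma$ so that the new boundary is strictly mean convex. What remains is a punctured product, which contains no one-sided surface, and we apply Theorem B there instead. So we may take $\Sigma$ to be two-sided and stable.

The surface $\Sigma$ is not $F$. It is not another component of $\partial N'$ either, for then $\hat N'$ would be a product or $S^3$. Cutting $N'$ along $\Sigma$ and discarding the side containing $F$ gives a member of $\mathcal S$ strictly inside $N$. This is a contradiction.

**Step 3: proof of (a) and (b).**

A surface violating (a) is not isotopic to $H$, because (i) fails. By Lemma 1, it cuts off a ball or a compression body whose removal from $N$ leaves a punctured piece. This contradicts Step 2.

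For (b) we argue as in [So2]. Let $\phi>0$ be the first Jacobi eigenfunction of a component $S$ of $\partial N$. If the eigenvalue is positive, the graphs of $r\phi$ for small $r>0$ have nowhere vanishing mean curvature. If it is zero, $\phi$ spans the kernel, and the implicit function theorem gives constant mean curvature graphs of functions $r\phi+O(r^2)$. In both cases the graphs foliate a collar. By Step 2, no leaf with $r>0$ is minimal or has mean curvature vector pointing away from $S$. ∎

## 5. Replacing the boundary by long necks

On the collar of Proposition 2(b), use the gradient lines of $t$ to write

$$g=w^2dt^2+\gamma_t,$$

where $w>0$ is a function and the $\gamma_t$ are metrics on $\partial N$. We may assume $\delta<1$.

Fix $a>0$ smaller than the area of every minimal surface in $(M,g)$. Take it also smaller than the relative perimeter of every subset of $N\setminus\{t<\delta\}$ of half its volume. This is possible by monotonicity and the relative isoperimetric inequality.

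Let $P$ be $\hat N$ together with an exterior collar of $\partial\hat N$. It is a piece with $H_P=H_{\hat N}$, and a surface in $\operatorname{int}\hat N$ is a descendant of $H_P$ in $P$ if and only if it is one in $\hat N$. Extend $t$ smoothly over $P\setminus N$, so that $t\in[-2,0]$ is a product coordinate on the exterior collar and $t+1\in[0,1]$ is a radial coordinate on each ball.

Choose a smooth metric $\bar g$ on $P$ that equals $g$ on $N$. On $\{t\le-\frac12\}$, require it to be Euclidean in the balls and equal to $dt^2+\cosh^2(t+1)\gamma_0$ in the exterior collar. Let $T$ be the surface $\{t=-1\}$ in the exterior collar. Every component of $T$ has positive genus.

Fix a large constant $L$. For $0<\varepsilon\le\delta/8$, choose smooth functions $\psi(t)$ and $\lambda(t)$, depending continuously on $\varepsilon$, as follows:

- $\psi=0$ for $t\ge\varepsilon$, the derivative $\psi'\ge0$ is supported in $(-1,\varepsilon)$, and $\psi'=L$ on $[-\frac12,0]$.
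- $\lambda-1\ge0$ is supported in $(\varepsilon,4\varepsilon)$, and $\lambda=\varepsilon^{-2}$ on $[2\varepsilon,3\varepsilon]$.

Define a smooth metric on $P$ by

$$g_\varepsilon=\begin{cases}e^{2\psi}\bar g&\text{on }\{t\le\varepsilon\},\\ \lambda^2w^2dt^2+\gamma_t&\text{on the neck }\{\varepsilon\le t\le4\varepsilon\},\\ g&\text{elsewhere.}\end{cases}$$

If $\partial N=\varnothing$, then simply $P=M$ and $g_\varepsilon=g$.

Let $\kappa$ be the $\bar g$-mean curvature of the level sets, counted as positive when their area element increases with $t$. Stretching replaces $\kappa$ by $\kappa/\lambda$. The conformal change replaces it by $e^{-\psi}(\kappa+2\psi'|\nabla t|)$, and it multiplies areas in $\{t\le-1\}$ by at most $e^{-L}$. So for $L$ large, independent of $\varepsilon$, the metric $g_\varepsilon$ has two properties.

**(G1)** The mean curvature vector of $\{t=r\}$ points strictly towards decreasing $t$ for $-1<r\le\delta$, and strictly towards increasing $t$ for $r<-1$. In particular, $\partial P$ is strictly mean convex.

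**(G2)** $|T|\le|\partial P|<a/m$.

**Lemma 3 (confinement).** *For every $A$ there is $\varepsilon(A)>0$ with the following property. If $\varepsilon\le\varepsilon(A)$, every connected minimal surface in $(P,g_\varepsilon)$ of area at most $A$ is a component of $T$ or is disjoint from $\{t\le4\varepsilon\}$.*

*Proof.* Suppose $\Sigma=\Sigma_\varepsilon$ are counterexamples for a sequence $\varepsilon\to0$. Then $\Sigma$ meets every level $\{t=r\}$ with $4\varepsilon\le r<\delta$. Otherwise it would lie in $\{t<r\}$, and (G1) and the maximum principle would force $t\equiv-1$ on it. Below, $c$ denotes constants depending only on $A$ and the original collar.

Put $h=\frac12\operatorname{tr}_{\gamma_t}\partial_t\gamma_t$. Since $\partial N$ is minimal, $|h|\le ct$. For a Lipschitz function $f(t)$ with compact support in $(\varepsilon,\delta)$, let $X=\lambda^{-1}f\,\partial_t$. Then

$$\tfrac12\mathcal L_Xg_\varepsilon=\lambda^{-1}\Big[\Big(f'+f\frac{\partial_tw}{w}\Big)(\lambda w\,dt)^2+\frac f2\,\partial_t\gamma_t\Big].$$

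No derivative of $\lambda$ appears. Let $\alpha$ be the angle between $\Sigma$ and the level sets. Taking the trace over $T\Sigma$ gives

$$\operatorname{div}_\Sigma X=\lambda^{-1}\big[(f'+bf)\sin^2\alpha+fh\big].\tag{2}$$

Here $b=\partial_tw/w-\frac12\partial_t\gamma_t(e,e)$ for a unit vector $e$ tangent to the level set, so $|b|\le c$.

Let $4\varepsilon\le r\le\sqrt\varepsilon$. Take $f=0$ for $t\le2\varepsilon$, $f=(2r-t)_+$ for $t\ge3\varepsilon$, and $f$ linear in between.

- On $[2\varepsilon,3\varepsilon]$ we have $\lambda^{-1}=\varepsilon^2$ and $f'\le2r/\varepsilon$. So (2) is at most $c\varepsilon r\le cr^2$.
- On $[3\varepsilon,2r]$ we have $f'=-1$ and, for small $\varepsilon$, $|bf|\le\frac12$. So (2) is at most $-\frac12\lambda^{-1}\sin^2\alpha+cr^2$.

Write $\Sigma^r=\Sigma\cap\{r<t<2r\}$, where $\lambda=1$. Since $\int_\Sigma\operatorname{div}_\Sigma X=0$, we get

$$\int_{\Sigma^r}\sin^2\alpha\le cr^2.$$

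By the coarea formula and Cauchy–Schwarz,

$$\frac1r\int_r^{2r}\operatorname{length}(\Sigma\cap\{t=\rho\})\,d\rho\le\frac cr\int_{\Sigma^r}\sin\alpha\le c\,|\Sigma^r|^{1/2}.$$

The number of disjoint intervals $(r,2r)$ that fit in $[4\varepsilon,\sqrt\varepsilon]$ tends to infinity, so we can choose $r$ with $|\Sigma^r|\to0$. This gives regular values $\rho_\varepsilon\in(4\varepsilon,\sqrt\varepsilon)$ for which the length of $\Sigma_\varepsilon\cap\{t=\rho_\varepsilon\}$ tends to zero.

The surfaces $\Sigma_\varepsilon\setminus\{t<\rho_\varepsilon\}$ lie in $N$ and are minimal for $g$. Their areas are bounded and their boundary lengths tend to zero. By Allard's compactness theorem, a subsequence converges to an integral varifold $\mathcal V$ that is stationary in $(M,g)$ and supported in $N$. By monotonicity, its support meets every level $\{t=r\}$ with $0<r<\delta$.

If the support touches a component $S$ of $\partial N$, it contains $S$ by Solomon–White. Subtracting one copy of $S$ then leaves a stationary integral varifold. After finitely many subtractions, the support is a compact set disjoint from $\partial N$. But it still meets $\{t=r\}$ for arbitrarily small $r>0$, which is a contradiction. ∎

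**Lemma 4 (bounded width).** *Let $Q\subset P$ be a domain containing a neighbourhood of $\{t\le0\}$, split by $F$ as in Section 2. Then $\omega(Q,F,g_\varepsilon)$ is a bounded continuous function of $\varepsilon$.*

*Proof.* The class of sweepouts does not depend on the metric, which gives continuity. It remains to bound the width as $\varepsilon\to0$.

For small fixed $\delta'>0$, the set $Z=\{t\le\delta'\}$ consists of balls and of collars of components of $\partial Q$. Isotope $F$ off $Z$, with the balls in $V$. Each of $V$ and $W$ is a regular neighbourhood of a spine, consisting of its part of $\partial Q$ and a graph. Choose the graphs to contain the centres of the balls, and to meet $Z$ only in vertical arcs running from $\{t=\delta'\}$ to $\partial P$ or to a centre.

Enlarge the spine of $V$ by adding $V\cap\{t\le r\}$, with $r$ increasing to $\delta'$, and take boundaries of thin regular neighbourhoods. Do the same in $W$. Join the two families by an isotopy outside $Z$ that is independent of $\varepsilon$.

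This gives a sweepout of bounded $\bar g$-area. Each slice meets $Z$ in part of a level set of $t$ together with tubes around the vertical arcs. Outside the neck we have $g_\varepsilon\le\bar g$. Inside it, level sets keep their area, and for each $\varepsilon$ the tubes can be made so thin that their area is less than $1$. ∎

**Corollary 5.** *Let $\varepsilon\le\varepsilon(A)$. Let $Q\subset P$ be a domain split by a descendant $F$ of $H_P$. Suppose that $(Q,F,g_\varepsilon)$ satisfies the hypotheses of Theorem A, with width $\omega\in[a,A]$. Then $Q$ contains a one-sided $g$-minimal surface $K$, disjoint from $\{t\le4\varepsilon\}$, such that $\tilde K$ is a descendant of $H_P$ and $2|K|\le\omega$.*

*Proof.* By the genus bound, at most $m$ entries of the list in Theorem A are components of $T$. By (G2) they contribute less than $a$ to $\omega$, so there is another entry $K$. By Lemma 3, $K$ lies in $\operatorname{int}N$ and $g_\varepsilon=g$ near it. Thus $K$ is $g$-minimal with index at most one, and $\tilde K$ is a descendant of $H_P$. By Proposition 2(a), $K$ is one-sided. ∎

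## 6. Proof of the Theorem

Let $A=\sup_\varepsilon\omega(P,H_P,g_\varepsilon)$, which is finite by Lemma 4, and put $\varepsilon_0=\varepsilon(A)$. Some slice of every sweepout of $P$ bisects $N\setminus\{t<\delta\}$, so the width is at least $a>|\partial P|$. Corollary 5 gives a one-sided $g$-minimal surface $K$ with

$$2|K|\le\omega(P,H_P,g_{\varepsilon_0})\le A.\tag{3}$$

By Lemma 1(c), its double cover is unstable. We will contradict (3) by constructing a sweepout whose areas stay uniformly below $2|K|$.

**Step 1: neighbourhoods of $K$.** For a small positive function $f$ on $K$, let $U_f$ be the tubular neighbourhood of radius $f$. As $\eta\to0$,

$$|\partial U_{\eta f}|=2|K|+\eta^2J(f)+O(\eta^3),\qquad J(f)=\int_K|\nabla f|^2-\big(|\mathrm{II}|^2+\operatorname{Ric}(\nu,\nu)\big)f^2.$$

The first eigenfunction of the double cover is positive, hence invariant under the deck transformation. It descends to a function $\phi>0$ on $K$ with $J(\phi)<0$.

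Fix $p\in K$. A point has zero capacity, so there is a smooth $\chi:K\to[0,1]$ that vanishes on a small geodesic disc $D_*$ centred at $p$, with $\chi\phi$ as close to $\phi$ in $H^1$ as we like. We can therefore fix $\chi$ and $q>0$ such that

$$f_\tau=(1-\tau)\phi+\tau\chi\phi\quad\text{satisfies}\quad J(f_\tau)\le-2q\quad\text{for }0\le\tau\le1.$$

For $\tau<1$ and a disc $D\subset K$, let $E(\eta,\tau,D)$ be the boundary of the part of $U_{\eta f_\tau}$ lying over $K\setminus D$. This surface is $\tilde K$ with a vertical handle, and its corners can be rounded at arbitrarily small cost. It is obtained from $\partial U_{\eta f_\tau}$ by removing two graphs over $D$ and adding a wall over $\partial D$. Hence there are $\eta_0,c>0$ such that for all $\eta\le\eta_0$, $\tau$ and $D$,

$$|E(\eta,\tau,D)|\le2|K|-q\eta^2-|D|+c\,\eta\int_{\partial D}f_\tau.\tag{4}$$

Put $U=U_{\eta_0\phi}$ and $C=\overline{P\setminus U}$. By Lemma 1(c), $C$ is a compression body with $\partial_+C=\partial U$. For $\eta_0$ small, $U$ is disjoint from $\{t\le4\varepsilon_0\}$, we have $|\partial U|<2|K|$, and $\partial C$ is strictly mean convex for every $g_\varepsilon$ with $\varepsilon\le\varepsilon_0$.

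**Step 2: sweeping out $C$.** Split $C$ by a surface parallel to $\partial U$, with $W$ the collar between them. For $\varepsilon\le\varepsilon_0$, let $\omega_C(\varepsilon)$ be the resulting width for $g_\varepsilon$. The number $2|K|$ exceeds $a$, $|\partial U|$ and $|\partial P|$, and $C$ contains no one-sided surface. So Corollary 5 gives, for every $A'$,

$$\omega_C(\varepsilon)\notin[\,2|K|,A'\,]\qquad\text{whenever }\varepsilon\le\min(\varepsilon_0,\varepsilon(A')).$$

Taking $A'=\sup\omega_C$, which is finite by Lemma 4, shows that $\omega_C(\varepsilon)<2|K|$ for small $\varepsilon$. Taking $A'=A$ shows that $\omega_C(\varepsilon)\ne2|K|$ for all $\varepsilon\le\varepsilon_0$. By continuity,

$$\omega_C(\varepsilon_0)<2|K|.$$

From now on we use the metric $g_{\varepsilon_0}$. Choose a sweepout $F_s$ of $C$ with $\sup_s|F_s|<2|K|$. It converges smoothly to $\partial U$, so we may assume that it ends at $F_1=\partial U$. Write $F_s=\Phi_s(\partial U)$ for an ambient isotopy of $P$ with $\Phi_1=\mathrm{id}$.

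Tube $F_s$ along the image under $\Phi_s$ of the fibre of $U$ over $p$. Choose the tubes so thin that the supremum of the areas stays below $2|K|$, and so that their areas and volumes tend to zero as $s\to0$. The new family ends at $E(\eta_0,0,D)$, where $D$ is a disc centred at $p$ that is as small as we like.

**Step 3: opening the handle.** Continue this family by three moves.

1. Keep $D$ fixed and increase $\tau$ from $0$ to some $\tau_1<1$. Since $D$ is tiny, the last term of (4) is less than $\frac12q\eta_0^2$.
2. Enlarge $D$ to $D_*$ through concentric discs. On $D_*$ we have $f_{\tau_1}=(1-\tau_1)\phi$. So for $\tau_1$ close to $1$, the last term of (4) is less than $\frac12\min(q\eta_0^2,|D_*|)$.
3. Let $\eta$ decrease to $0$ while $D$ grows to exhaust $K$ minus a graph. Decrease $\eta$ fast enough that the last term of (4) stays below $\frac12|D_*|$ and tends to zero.

By (4), the areas stay uniformly below $2|K|$ throughout. At the end of the third move, both the area and the enclosed volume tend to zero.

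By Lemma 1(c), all the surfaces of the combined family are isotopic to $H_P$ in $P$. After reversing the parameter if necessary, they form a sweepout of $(P,H_P)$. Hence $\omega(P,H_P,g_{\varepsilon_0})<2|K|$, contradicting (3). This proves the Theorem. ∎
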